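\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\D}{\mathrm d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\hfill$\square$\end{trivlist}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\begin{document}

\title{Ramanujan--Sun series of all orders}
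\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shifting the summation index in a Ramanujan series for $1/\pi$ and differentiating $n$ times produces a binomial harmonic sum, the Ramanujan--Sun series of order $n$. We prove that for all four signatures, every CM point and every $n$, this sum reduces to multiple polylogarithms at algebraic arguments. Up to a factor $1/\pi$, it is a mixed Tate period over an explicit number field, ramified only through the argument of the series. The proof turns the shifted series into a double integral along a rational curve on a K3 surface.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Let $\mathsf H_m^{(j)}:=\sum_{k=1}^mk^{-j}$, and define binomial coefficients and rising factorials with non-integral entries through Euler's gamma function. Each signature $\nu\in\{-\frac12,-\frac13,-\frac14,-\frac16\}$ comes with the integers $N=4\sin^2(\nu\pi)$, $C$, $m_1$, $m_2$ of Table~\ref{tab:data}, and with two functions
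\begin{equation}\label{eq:AB}
\mathsf B(x):=\binom{(1+m_1)x}{x}\binom{2m_2x}{m_2x}=C^x\frac{(-\nu)_x(1+\nu)_x}{(1)_x^2},\qquad
\mathsf A(x):=\binom{2x}{x}\mathsf B(x).
\end{equation}
By a \emph{Ramanujan series} we mean an identity $\sum_{k\ge0}\mathsf A(k)(ak+b)X^k=\frac1\pi$ whose algebraic parameters $a,b,X$ arise from a CM point, as recalled in \S\ref{sec:main}. On replacing $k$ by $k+\eps$, one meets polynomials $\mathsf c_{n,k}$ in harmonic numbers, given by
\begin{equation}\label{eq:cnk}
\frac{\mathsf A(k+\eps)}{\mathsf A(k)\mathsf A(\eps)}=\exp\Bigg(\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j}\mathsf h_k^{(j)}\eps^j\Bigg)=\sum_{n=0}^\infty\mathsf c_{n,k}\frac{\eps^n}{n!}
\end{equation}
with $\mathsf h_k^{(j)}$ as in Table~\ref{tab:data}. The \emph{Ramanujan--Sun series of order $n$} is
\begin{equation}\label{eq:Sn}
\mathsf S_n:=\sum_{k=0}^\infty\mathsf A(k)\big[(ak+b)\mathsf c_{n,k}+na\,\mathsf c_{n-1,k}\big]X^k .
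\end{equation}

\begin{table}[h]
\caption{The four signatures}\label{tab:data}
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|l|l}\hline\hline
\nu&N&C&(m_1,m_2)&\mathsf A(k)&\mathsf h_k^{(j)}\\\hline
-\frac12&4&2^4&(1,1)&\binom{2k}k^3&3\cdot2^j\mathsf H_{2k}^{(j)}-6\mathsf H_k^{(j)}\\
-\frac13&3&3^3&(2,1)&\binom{2k}k^2\binom{3k}k&3^j\mathsf H_{3k}^{(j)}+2^j\mathsf H_{2k}^{(j)}-5\mathsf H_k^{(j)}\\
-\frac14&2&2^6&(1,2)&\binom{2k}k^2\binom{4k}{2k}&4^j\mathsf H_{4k}^{(j)}-4\mathsf H_k^{(j)}\\
-\frac16&1&2^43^3&(2,3)&\binom{2k}k\binom{3k}k\binom{6k}{3k}&6^j\mathsf H_{6k}^{(j)}-3^j\mathsf H_{3k}^{(j)}-3\mathsf H_k^{(j)}\\\hline\hline
\end{array}
\]
\end{table}

The value of $\mathsf S_1$ was conjectured by Sun \cite[Conjecture 29]{Sun}. Developing an argument of Au \cite{Au}, Zhou \cite[Theorem 3.1]{Zhou} expressed $\mathsf S_0$, $\mathsf S_1$ and $\mathsf S_2$ through $\pi$ and $\log X$. At the third order, Dirichlet $L$-values appear. Cohen and Guillera \cite{CG} tabulated them for the 36 rational Ramanujan series, and Cohen, Sun and Zhou \cite{CSZ} have just proved this table, with one correction. For $N\geq2$ they use Epstein zeta functions, following Guillera and Rogers \cite{GR}; for the eleven series with $N=1$ they combine a regulator argument with finite computations. Beyond the third order, they handle Entries 12, 33, 35 and 36 of the table by Guillera's Wilf--Zeilberger (WZ) identities \cite{Guillera}, and they present proved and conjectural evaluations of certain entries by cyclotomic multiple zeta values. We know of no earlier result that passes the third order for a general Ramanujan series.

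In \S\ref{sec:main}, we state our main result (Theorem \ref{thm:main}), which carries \cite[Theorem 3.1]{Zhou} to \emph{every} order at \emph{every} CM point. Let $\mathfrak P_n$ be the $\Q$-span of the weight-$n$ values of multiple polylogarithms at algebraic arguments. For the Chudnovsky--Chudnovsky series, the theorem gives
\begin{equation}\label{eq:eg1}
\frac{\partial^n}{\partial\eps^n}\bigg|_{\eps=0}\sum_{k=0}^\infty(-1)^k\frac{\Gamma(1+6k+6\eps)\,[545140134(k+\eps)+13591409]}{\Gamma(1+3k+3\eps)[\Gamma(1+k+\eps)]^3\,640320^{3(k+\eps)}}\in\sqrt{-10005}\;\mathfrak P_{n-1}
\end{equation}
for all $n\geq1$. The same section contains a Mellin representation of the shifted series, which needs no CM hypothesis.

In \S\ref{sec:curve}, we show that at a CM point the function under the Mellin transform is an elliptic logarithm. This yields an exact formula (Theorem \ref{thm:genus0}) for the shifted series as a double integral in genus zero. It plays the role of Guillera's WZ identities for all Ramanujan series at once.

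In \S\ref{sec:MT}, we expand this formula in $\eps$. We then locate the coefficients among mixed Tate periods: in \eqref{eq:eg1}, the field is $\Q(\sqrt{-10005})$ and the only Kummer class is that of $640320$. Cyclotomic evaluations follow when $X$ and the field involve only the prime $2$, or only the prime $3$. For instance,
\begin{equation}\label{eq:eg2}
\frac{\partial^n}{\partial\eps^n}\bigg|_{\eps=0}\sum_{k=0}^\infty(-1)^k\frac{\Gamma(1+6k+6\eps)\,[154(k+\eps)+15]}{\Gamma(1+3k+3\eps)[\Gamma(1+k+\eps)]^3\,2^{15(k+\eps)}}\in\sqrt{-2}\;\mathfrak Z_{n-1}(8)
\end{equation}
for all $n\ge1$, where $\mathfrak Z_n(L)$ is spanned by the cyclotomic multiple zeta values of weight $n$ and level $L$.

In \S\ref{sec:var}, we treat the upside-down series of Guillera and Rogers to all orders. We also show that past the second order there is no closed form of this kind that is valid for generic $X$.

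Our results do not include a cyclotomic evaluation of every rational Ramanujan series. For the series that Corollary \ref{cor:cyc} leaves out, we only reduce that problem to one about mixed Tate motives over imaginary quadratic fields. Nor do we simplify the polylogarithmic expressions produced by the proof.

\section{Frobenius deformations and Ramanujan--Sun series}\label{sec:main}

Let $P_\nu(1-2t)={}_2F_1(-\nu,1+\nu;1;t)$ be the Legendre function. Throughout, we assume $\RE t\le\frac12$ and $t\notin\{0,\frac12\}$, and we read a negative $t$ as $t+i0^+$. Put
\begin{equation}\label{eq:param}
\begin{gathered}
P:=P_\nu(1-2t),\qquad \tau:=\frac{iP_\nu(2t-1)}{\sqrt N P_\nu(1-2t)},\qquad X:=\frac{t(1-t)}{C},\\
a:=2(1-2t)\IM\tau,\qquad b:=\frac1{\pi P^2}-\frac{aX}{P^2}\frac{\D P^2}{\D X},\qquad F:=\Q(X,ia,ib).
\end{gathered}
\end{equation}
One has $\IM\tau>0$, and $b=R_\nu(1-2t)\IM\tau$ with the Legendre--Ramanujan function $R_\nu$ of \cite[\S3]{Zhou}. We call $\tau$ a CM point if $\RE\tau$ and $|\tau|^2$ are rational. In that case $X$, $a$ and $b$ are algebraic \cite[Proposition 2.2.2]{AGF}, so $F$ is a number field.

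For small $|X|$, set $\Phi_\eps(X):=\sum_{k\ge0}\mathsf A(k+\eps)X^{k+\eps}$, and continue this function analytically through $\RE t\le\frac12$. The \emph{Frobenius deformation} is
\[
\mathscr F(\eps):=\mathscr D\Phi_\eps,\qquad\text{where }\mathscr D:=\pi\Big(aX\frac{\partial}{\partial X}+b\Big).
\]
It is holomorphic for $\RE\eps>-\frac16$. If $|4t(1-t)|\le1$, then
\begin{equation}\label{eq:gen}
\mathscr F(\eps)=\pi\sum_{k=0}^\infty\mathsf A(k+\eps)[a(k+\eps)+b]X^{k+\eps}=\pi\mathsf A(\eps)X^\eps\sum_{n=0}^\infty\mathsf S_n\frac{\eps^n}{n!}
\end{equation}
for small $|\eps|$. On the circle $|4CX|=1$ this follows from Abel's theorem, because the $k$-th term is $(4CX)^{k+\eps}[\mathrm{const}\cdot k^{-1/2}+O(k^{-3/2})]$ uniformly in $\eps$, and $4CX\ne1$.

We use three families of $\Q$-vector spaces, each equal to $\Q$ in weight $0$.
\begin{itemize}
\item $\mathfrak P_n$ is spanned by the products, of total length $n$, of convergent iterated integrals of forms $\frac{\D s}{s-\xi}$ with $\xi\in\overline\Q$, along paths with algebraic endpoints. These integrals are the values of multiple polylogarithms at algebraic arguments \cite[\S2]{Goncharov}.
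\item $\mathfrak M_n(F,X)$ consists of the effective periods of weight $n$ of mixed Tate motives over $F$ whose Kummer subquotients have classes in the span of $X$ in $F^\times\otimes\Q$. We recall the definition in \S\ref{subsec:motivic}.
\item $\mathfrak Z_n(L)$ is spanned by the convergent values $(2\pi i)^j\Li_{k_1,\dots,k_d}(z_1,\dots,z_d)$ with $z_1^L=\dots=z_d^L=1$ and $j+k_1+\dots+k_d=n$.
\end{itemize}
In each family, multiplication adds weights. The first two contain $\pi i$ and $\log X$ in weight $1$, and $\zeta(n)$ in weight $n\geq2$.

\begin{theorem}[Ramanujan--Sun series of all orders]\label{thm:main}
Let $\nu\in\{-\frac12,-\frac13,-\frac14,-\frac16\}$ and let $\tau$ be a CM point. For every $n\ge1$, the following hold.
\begin{enumerate}
\item[(a)] $\mathscr F^{(n)}(0)\in\pi i\,\mathfrak P_{n-1}$.
\item[(b)] $\mathscr F^{(n)}(0)\in\pi i\,\mathfrak M_{n-1}(F,X)$.
\item[(c)] If $|4t(1-t)|\le1$, then
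\[
\mathsf S_n-\frac1\pi\frac{\partial^n}{\partial\eps^n}\bigg|_{\eps=0}\frac{1}{\mathsf A(\eps)X^{\eps}}\ \in\ i\,\mathfrak P_{n-1}\cap i\,\mathfrak M_{n-1}(F,X).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Both $\log\mathsf A(\eps)$ and $\log\mathsf B(\eps)$ have the form $\sum_{j\ge2}r_j\zeta(j)\eps^j$ with $r_j\in\Q$. So (c) follows from (a), (b) and \eqref{eq:gen}. For the same reason, the derivative in (c) is an explicit polynomial in $\log X,\zeta(2),\dots,\zeta(n)$.
\end{remark}

\begin{remark}
For a rational Ramanujan series with sum in $\Q\sqrt d/\pi$, we have $F=\Q(\sqrt{-d})$. Kupers, Rudenko and Sierra \cite[Corollary B]{KRS} recently showed that mixed Tate periods over a number field are expressible by multiple polylogarithms at points of that field. Together with (b), this lets one take all arguments in $F$. We do not use their theorem: our proof of (a) is constructive and involves no motives.
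\end{remark}

Parts (a) and (b) are proved in \S\ref{sec:MT}. The rest of this section applies to all $t$, whether or not $\tau$ is a CM point.

\subsection{Deformations of order at most two}

The next lemma restates \cite[Theorem 3.1]{Zhou} in our normalization.

\begin{lemma}[Low orders]\label{lm:low}
We have
\begin{gather}
\mathscr D(P^2)=1,\qquad\mathscr D(\tau P^2)=\RE\tau,\qquad\mathscr D(\tau^2P^2)=|\tau|^2,\label{eq:D}\\
\Phi_\eps=P^2\big[1+2\pi i\tau\eps+2\pi^2\big(\tfrac1N-\tau^2\big)\eps^2\big]+O(\eps^3),\label{eq:Phi2}\\
\mathscr F(\eps)=1+2\pi i(\RE\tau)\eps+2\pi^2\big(\tfrac1N-|\tau|^2\big)\eps^2+O(\eps^3).\label{eq:F2}
\end{gather}
\end{lemma}

\begin{proof}
The Wronskian of the Legendre equation gives $X\,\D\tau/\D X=1/[2\pi i(1-2t)P^2]$. Hence $\mathscr D(\tau^jP^2)=\tau^j-ij\tau^{j-1}\IM\tau$, which is \eqref{eq:D}. The expansion \eqref{eq:Phi2} is \cite[Lemma 3.2]{Zhou}; see also \cite[(2.7)]{CSZ}. Together they give \eqref{eq:F2}.
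\end{proof}

\subsection{A Mellin representation}

Let $\theta:=T\frac{\D}{\D T}$ and
\[
\widehat L:=\theta(1-CT)\theta+\nu(\nu+1)CT=\theta^2-CT(\theta-\nu)(\theta+1+\nu).
\]
By \eqref{eq:AB}, the series $\phi_\eps(T):=\sum_{k\ge0}\mathsf B(k+\eps)T^{k+\eps}$ satisfies
\begin{equation}\label{eq:Lphi}
\widehat L\phi_\eps=\eps^2\mathsf B(\eps)T^\eps.
\end{equation}
The kernel of $\widehat L$ is spanned by
\[
f_0:=P_\nu(1-2CT),\qquad f_1:=-\frac{2\pi}{\sqrt N}P_\nu(2CT-1)=f_0\log T+O(T).
\]
We pull everything back to an $s$-sphere, on which we set
\[
T=\frac{X}{s(1-s)},\qquad r:=\frac1{1-2s},\qquad\alpha_3:=\frac{\D s}{s(1-s)}=-r\frac{\D T}{T}.
\]
Then $T=-4Xr^2/(1-r^2)$ and $\theta r=\frac12(r-r^3)$. The points $s=\infty$ and $s=\frac12$ lie over $T=0$ and $T=4X$. The points $s=0,1$ lie over $T=\infty$, and $s=t,1-t$ lie over $T=1/C$. A function of $s$ is called \emph{odd} if it changes sign under $s\mapsto1-s$. Our main object is the equation
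\begin{equation}\label{eq:ell}
\widehat L\ell=\rho,\qquad\text{where }\rho:=i(br-a\theta r)=i\big(b-\tfrac a2\big)r+\tfrac{ia}2r^3.
\end{equation}
Since $a\neq0$, we have $\rho\neq0$.

\begin{lemma}[Local solutions]\label{lm:local}
Equation \eqref{eq:ell} has a holomorphic solution near every point of the $s$-sphere. At $s=\infty$ there is one of the form $\ell_\infty\in rF[[r^2]]$. At $s=\frac12$ there is an odd one, $\ell_{1/2}$. At $s=0$ and $s=1$ there is one that is $O(1/T)$.
\end{lemma}

\begin{proof}
At the singular points, the leading terms of $\widehat L$ are as follows:
\begin{align*}
\widehat Lr^j&=\tfrac14j^2r^j+\cdots,&
\widehat Lr^{-j}&=\tfrac14(1-4CX)j(j-2)r^{4-j}+\cdots,\\
\widehat LT^{-j}&=-C(j+\nu)(j-1-\nu)T^{1-j}+\cdots,&
\widehat L(1-CT)^j&=j^2(1-CT)^{j-1}+\cdots.
\end{align*}
The coefficients are non-zero for odd $j\geq1$ in the first line, and for all $j\ge1$ in the second. So \eqref{eq:ell} can be solved recursively in power series of the stated shapes. These converge because the singularities are regular.
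\end{proof}

In particular, every solution of \eqref{eq:ell} is holomorphic at $s=\frac12$, and is $O(\log|T|)$ along rays to $s=\infty$.

Let $\gamma$ be a smooth simple arc from $T=0$ to $T=4X$ that avoids $1/C$. Its preimage $\lambda_\gamma$ is a path that runs from $s=\infty$ through $s=\frac12$ back to $\infty$. Write $\Phi^\gamma_\eps$ for the continuation of $\Phi_\eps$ as $4X$ travels along $\gamma$, and put $\mathscr F_\gamma:=\mathscr D\Phi_\eps^\gamma$, with the same numbers $a,b$ as before. The \emph{standard} arc is the straight segment, for which $\mathscr F_\gamma=\mathscr F$. Its preimage $\lambda$ is the upward line $\RE s=\frac12$. If $\RE t=\frac12$, we indent $\lambda$ symmetrically so that $t$ lies to its left. The other paths $\lambda_\gamma$ are oriented by continuity.

\begin{proposition}[Mellin representation]\label{prop:Mellin}
For $\RE\eps>0$ and any solution $\ell$ of \eqref{eq:ell}, continued along $\lambda_\gamma$, we have
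\begin{equation}\label{eq:Mellin}
\mathscr F_\gamma(\eps)=\frac{\eps^2\mathsf B(\eps)}{2}\int_{\lambda_\gamma}\ell\,T^{\eps-1}\D T.
\end{equation}
Moreover, continuation along the second half of $\lambda_\gamma$ gives
\begin{equation}\label{eq:conn}
\ell_{1/2}=\ell_\infty+\mathscr F_\gamma(0)f_1-\mathscr F_\gamma'(0)f_0.
\end{equation}
\end{proposition}

\begin{proof}
On the line $\RE s=\frac12$ one has $\frac1{2\pi i}\int[s(1-s)]^{-x}\alpha_3=\binom{2x}x$ for $\RE x>-\frac12$. Termwise integration gives
\[
\Phi^\gamma_\eps=\frac1{2\pi i}\int_{\lambda_\gamma}\phi_\eps(T)\,\alpha_3
\]
for small $X$. The formula persists when $4X$ travels along $\gamma$, if we integrate over the preimage of the part of $\gamma$ already travelled. A small change of $X$ does not force the path to move, and $X\partial/\partial X$ acts on the integrand as $\theta$. Hence
\[
\mathscr F_\gamma(\eps)=\frac i2\int_{\lambda_\gamma}(a\theta\phi_\eps+b\phi_\eps)\,r\frac{\D T}T.
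\]
Push the path off $s=\frac12$ and integrate by parts. The result is $\frac12\int\phi_\eps\,\widehat L\ell\;\D T/T$. Now apply \eqref{eq:Lphi} and Green's identity
\[
(\ell\widehat L\phi_\eps-\phi_\eps\widehat L\ell)\frac{\D T}T=\D\big[(1-CT)(\ell\theta\phi_\eps-\phi_\eps\theta\ell)\big].
\]
All boundary terms are $O(|T|^{\RE\eps}\log|T|)$, so they vanish. The resulting integrand is holomorphic at $s=\frac12$, and \eqref{eq:Mellin} follows.

For $\ell=\ell_{1/2}$, the two halves of $\lambda_\gamma$ contribute equally. On the second half, write $\ell_{1/2}=\ell_\infty+A_0f_0+A_1f_1$. Since $\ell_\infty=O(|T|^{1/2})$, the integral over that half is $A_1\eps^{-2}-A_0\eps^{-1}+O(1)$ as $\eps\to0$. As $\mathsf B(\eps)=1+O(\eps^2)$, we obtain \eqref{eq:conn}.
\end{proof}

\section{Elliptic logarithms and a reduction to genus zero}\label{sec:curve}

Put $h_1:=p(1-p)^{m_1}$ and $h_2:=[q(1-q)]^{m_2}$, and let
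\[
\alpha_1:=\frac{\D p}{p(1-p)},\qquad\alpha_2:=\frac{\D q}{q(1-q)},\qquad\omega_1:=h_1^\eps\alpha_1,\qquad\omega_2:=h_2^\eps\alpha_2.
\]
Write $\K:=\Q(e^{\pi i\eps})$, viewed as a field of functions of $\eps$. In this section we take $0<\RE\eps<\frac16$. Then $\omega_1$ is integrable at $p=0,1$, and $\omega_2$ is integrable at $q=0,1,\infty$.

\begin{theorem}[Genus-zero formula]\label{thm:genus0}
Let $\tau$ be a CM point. There exist an integer $M\geq1$, a function $\mathscr T\in\K$, and rational functions $p,q\in F(s)$ with $p(\infty)=0$, $q(\infty)=\infty$ and
\begin{equation}\label{eq:K3}
p(1-p)^{m_1}\,[q(1-q)]^{m_2}\,s(1-s)=X,
\end{equation}
such that
\begin{equation}\label{eq:genus0}
\mathscr F(\eps)=\mathscr T(\eps)-\frac{\eps^2\mathsf B(\eps)}{2M}\int_\lambda\bigg(\int_\infty^s\omega_2\bigg)\omega_1.
\end{equation}
Here $\lambda$ is moved slightly, if necessary, so that its interior avoids
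\[
\Sigma:=\{0,1,\infty\}\cup p^{-1}\{0,1,\infty\}\cup q^{-1}\{0,1,\infty\}.
\]
The inner integral runs along $\lambda$, and the branches satisfy $h_1^\eps h_2^\eps=T^\eps$.
\end{theorem}

\begin{remark}
Equation \eqref{eq:K3} defines a K3 surface, on which $(p(s),q(s),s)$ is a rational curve. For example, when $\nu=-\frac12$ and $X=-\frac18$, so that $F=\Q(i)$, the surface contains the curve $p=2r^2/(1+r^2)$, $q=\frac12+ir/(r^2-1)$.

Extra curves at CM points are familiar from the work of Shioda and Inose \cite{SI}. We construct ours directly, by inverting Manin's map \cite{Manin} from sections to inhomogeneous Picard--Fuchs equations. The passage to iterated integrals in \S\ref{subsec:Stokes} is in the spirit of Harris \cite{Harris}. Mellin transforms were linked to Frobenius deformations by Bloch and Vlasenko \cite{BV}, and the regulator of a toric K3 surface is used at the third order in \cite{CSZ}.
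\end{remark}

\subsection{Four elliptic pencils}

For $T\ne0,1/C$, let $E_T$ be the elliptic curve in Table~\ref{tab:curves}. Its origin $O$ is at infinity, and we give it the differential $\omega:=-\D x/y$.

\begin{table}[h]
\caption{Weierstrass models of $h_1(p)h_2(q)=T$}\label{tab:curves}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|lll}\hline\hline
\nu&y^2&p&1-2q&q(1-q)\\\hline
-\frac12&(x-T)(x-T-4x^2)&T/x&y/(x-T)&x^2/(x-T)\\
-\frac13&(x-T)^2-4x^3&T/x&y/(x-T)&x^3/(x-T)^2\\
-\frac14&x^2-4x^3-4Tx&T/(x^2+T)&y/x&(x^2+T)/x\\
-\frac16&x^2-4x^3-4T&T/(x^3+T)&y/x&(x^3+T)/x^2\\\hline\hline
\end{array}
\]
\end{table}

Let $E_T^\circ$ be the complement in $E_T$ of the points where $p\in\{0,1,\infty\}$. The number of these points is $4$, $5$, $6$, $9$ in the four rows, whatever the value of $T$. So the curves $E_T^\circ$ form a locally trivial fibration. The table identifies $E_T^\circ$ with the curve $h_1h_2=T$ in $\C^2$; the inverse map has $x=T/p$ in the first two rows and $x=(1-p)q(1-q)$ in the last two.

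On the total space, $\alpha_1\wedge\D T/T=m_2(1-2q)\,\alpha_1\wedge\alpha_2$. On a fibre, $\alpha_1=\D\log\frac p{1-p}$ equals $-\D x/(x-T)$ in the first two rows and $-m_2\,\D x/x$ in the last two. Therefore
\begin{equation}\label{eq:wedge}
\alpha_1\wedge\alpha_2=\omega\wedge\frac{\D T}T.
\end{equation}
Each cubic has leading coefficient $-4$. Hence $E_T$ is uniformized by
\begin{equation}\label{eq:wp}
x=x_0-\wp(w;g_2,g_3),\qquad y=\wp'(w;g_2,g_3),\qquad\omega=\D w,
\end{equation}
where $x_0,g_2,g_3\in\Q[T]$ have degrees at most $1,2,3$. Near $w=0$, for bounded $T$ (including $T=0$), we have
\begin{equation}\label{eq:nearO}
\frac1q=w\cdot(\text{unit}),\qquad\frac p{1-p}=Tw^{2m_2}\cdot(\text{unit}),
\end{equation}
with units that are holomorphic in $(T,w)$. Finally, Euler's beta integral gives
\begin{equation}\label{eq:beta}
\beta_1\beta_2=\frac{N}{\eps^2\mathsf B(\eps)},\qquad\text{where }\beta_j:=\int_0^1\omega_j,
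\end{equation}
because $2(1+m_1)/(m_1m_2)=N$ in all four cases.

\begin{lemma}[Periods]\label{lm:periods}
Let $\Lambda$ be the local system of period lattices of $(E_T,\omega)$. Then $\Lambda_\Q:=\Lambda\otimes\Q$ equals $\Q\,2\pi if_0+\Q f_1$.
\end{lemma}

\begin{proof}
The function $h_1h_2$ is strictly log-concave on $(0,1)^2$, with maximum $1/C$. Its level set at $T\in(0,1/C)$ is an oval in $E_T^\circ$. Let $\varpi(T)>0$ be the period of $\omega$ over this oval. By \eqref{eq:wedge} and \eqref{eq:beta},
\[
\int_0^{1/C}\varpi\,T^{\eps-1}\D T=\frac N{\eps^2\mathsf B(\eps)}.
\]
The classical formula $\int_0^1P_\nu(2u-1)u^{\eps-1}\D u=[\Gamma(\eps)]^2/[\Gamma(\eps-\nu)\Gamma(\eps+1+\nu)]$ (see \cite[item 7.127]{GradRyz}) shows that $-Nf_1$ has the same Mellin transform. So $Nf_1$ is a period. Continuation around $T=0$ shows that $2\pi iNf_0$ is a period too, and the two are linearly independent.
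\end{proof}

\subsection{The rational curve at a CM point}

\begin{proposition}[Elliptic logarithm]\label{prop:section}
Let $\tau$ be a CM point. There are an integer $M\ge1$ and functions $x,y\in F(s)$ with the following property: for every branch $\ell$ of $\ell_\infty$, the point $(x(s),y(s))\in E_{T(s)}$ is the image of $w=M\ell(s)$ under \eqref{eq:wp}.
\end{proposition}

\begin{proof}
\emph{Step 1: the connection coefficients are rational.} Consider
\[
W:=\Q P^2+\Q\tau P^2+\Q\tau^2P^2=\Q[P_\nu(1-2t)]^2+\Q\frac{iP_\nu(1-2t)P_\nu(2t-1)}{\sqrt N}+\Q[P_\nu(2t-1)]^2.
\]
By Lemma \ref{lm:periods}, the pair $(P,\tau P)$ has rational monodromy in $t$, so $W$ is stable under continuation in $t$. It is also stable under $t\mapsto1-t$. Hence it is stable under continuation in $X$. By \eqref{eq:Phi2}, the functions $\Phi_0^\gamma$ and $\frac1{2\pi i}\partial_\eps\Phi^\gamma_\eps|_{\eps=0}$ lie in $W$ for every arc $\gamma$. Since $\tau$ is a CM point, \eqref{eq:D} gives $\mathscr F_\gamma(0)\in\Q$ and $\mathscr F_\gamma'(0)\in2\pi i\Q$. By \eqref{eq:conn} and Lemma \ref{lm:periods}, we get $\ell_{1/2}-\ell_\infty\in\Lambda_\Q$ along the second half of $\lambda_\gamma$. By oddness, the same holds along the first half.

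\emph{Step 2: the point is single-valued.} Choose two arcs $\gamma,\gamma'$ that together form a Jordan curve around $1/C$. The four halves of $\lambda_\gamma$ and $\lambda_{\gamma'}$ cut the $s$-sphere into four discs, each containing exactly one point of $Z:=\{0,1,t,1-t\}$. Choose $M$ so that $M(\ell_{1/2}-\ell_\infty)\in\Lambda$ along each of the four halves. Then $M\ell$ is single-valued modulo $\Lambda$ on $\PP\smallsetminus(Z\cup\{\infty\})$. So \eqref{eq:wp}, with $w=M\ell$, defines meromorphic functions $x(s),y(s)$ there. They are not identically infinite, since $\widehat L\ell\neq0$.

\emph{Step 3: the functions are rational.} Let $s_0\in Z$, and let $\mu$ be the local monodromy at $s_0$. Write $\ell=\ell_{s_0}+\varpi$, where $\ell_{s_0}$ is the holomorphic solution of Lemma \ref{lm:local} and $\widehat L\varpi=0$. Step 2 gives $(\mu-1)\varpi\in\Lambda_\Q$. Since $\mu$ preserves $\Lambda_\Q$, this implies $\varpi\in\Lambda_\Q+\ker(\mu-1)$.

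Over $T=1/C$, the kernel is spanned by a solution that is holomorphic there, and we absorb this part into $\ell_{s_0}$. Over $T=\infty$, the kernel is zero, because the exponents $-\nu$ and $1+\nu$ are not integers. After enlarging $M$, we may thus use $w=M\ell_{s_0}$ near each $s_0\in Z$, and $w=M\ell_\infty$ near $\infty$.

The function $\wp(w;g_2,g_3)$ is meromorphic on $\C^3$, since the Weierstrass $\sigma$-function is entire in all three variables. So $x$ and $y$ are meromorphic at $s=t,1-t,\infty$. At $s=0,1$ the same follows from
\[
\wp(w;g_2,g_3)=T^2\wp(Tw;T^{-4}g_2,T^{-6}g_3)
\]
and $\ell_{s_0}=O(1/T)$. Hence $x,y\in\C(s)$.

Finally, the Laurent coefficients of $\wp$ lie in $\Q[g_2,g_3]$, and $\ell_\infty\in rF[[r^2]]$. So the expansions of $x$ and $y$ at $s=\infty$ have coefficients in $F$, and $x,y\in F(s)$.
\end{proof}

At $s=\infty$, the function $x$ has a pole while $T$ has a zero. So no denominator in Table~\ref{tab:curves} vanishes identically, and we obtain $p,q\in F(s)$ satisfying \eqref{eq:K3}. By \eqref{eq:nearO}, they are non-constant, with $p(\infty)=0$ and $q(\infty)=\infty$.

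\subsection{Stokes' formula on the pencil}\label{subsec:Stokes}

We first record that, for any branches,
\begin{equation}\label{eq:single}
\int_{0}^{0}\omega_1\in\K\beta_1,\qquad\int_\infty^\infty\omega_2\in\K\beta_2,
\end{equation}
where the integrals run along arbitrary paths in $\PP\smallsetminus\{0,1,\infty\}$ with the indicated ends. Indeed, the first path can be contracted onto $[0,1]$ and the second onto the real axis. The integral of $\omega_2$ over $(-\infty,0)$ or $(1,\infty)$ is $\pm\beta_2/[2\cos(m_2\pi\eps)]$ times a power of $e^{\pi i\eps}$.

Near $O$, let $\int_\infty^q\omega_2$ be the local primitive of the form $h_2^\eps\cdot O(1/q)$, and put
\[
\Xi:=\bigg(\int_\infty^q\omega_2\bigg)\omega_1,\qquad\text{with }h_1^\eps h_2^\eps=T^\eps.
\]
This form depends only on the branch of $\log T$. By \eqref{eq:nearO}, it is $T^\eps$ times a combination of $\D w$ and $w\,\D T/T$ with holomorphic coefficients. In particular, it vanishes along the zero section. By \eqref{eq:wedge}, every continuation of $\Xi$ satisfies $\D\Xi=T^{\eps-1}\D T\wedge\D w$.

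Let $\delta$ be a path in $E_T$ from $O$ to a point $Q$, lying in $E_T^\circ$ apart from its initial point. Continue $\Xi$ along $\delta$. When $T$, $Q$ and $\delta$ vary, Stokes' formula gives
\begin{equation}\label{eq:var}
\D\int_\delta\Xi=Q^*\Xi+\bigg(\int_\delta\omega\bigg)T^{\eps-1}\D T.
\end{equation}

Now let $\delta$ be a loop in $E_T^\circ$, based at the tangent vector $\partial/\partial w$ at $O$. At its end, $\Xi$ has become $\Xi+I\omega_1$, where $I=\int_\delta\omega_2$ does not depend on $T$. Hence $V_\delta(T):=\int_\delta\Xi$ converges.

\begin{lemma}[Limits of fibre integrals]\label{lm:limit}
As $T\to0$ along a ray, $V_\delta(T)$ tends to an element of $\K\beta_1\beta_2$.
\end{lemma}

\begin{proof}
In \eqref{eq:var}, let $Q$ be a constant section $w=w_0$ near the end of $\delta$, and let $w_0\to0$. By \eqref{eq:nearO}, $Q^*(\Xi+I\omega_1)\to0$. So $\D V_\delta=\varpi_\delta T^{\eps-1}\D T$, where $\varpi_\delta=\int_\delta\omega=O(\log|T|)$. Thus
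\begin{equation}\label{eq:kappa}
V_\delta(T)=v_\delta+\int_0^T\varpi_\delta(T')\,T'^{\,\eps-1}\D T',
\end{equation}
where the limit $v_\delta$ is a holomorphic function of $\eps$.

For a product of loops, $V_{\delta\delta'}=V_\delta+V_{\delta'}+\int_\delta\omega_2\int_{\delta'}\omega_1$. No phase multiplies $V_{\delta'}$, because $T^\eps$ is constant on the fibre. By \eqref{eq:single}, the last term lies in $\K\beta_1\beta_2$. So $\delta\mapsto v_\delta$ induces an additive map $\bar v$ from $H_1(E_T^\circ,\Z)$ to the $\K$-vector space of meromorphic functions of $\eps$ modulo $\K\beta_1\beta_2$.

Let $T$ make one turn around $0$, carrying $\delta$ to $\mu\delta$. Then $V_\delta$ becomes $e^{2\pi i\eps}V_{\mu\delta}$, and the integral in \eqref{eq:kappa} transforms in the same way. Hence $\bar v\circ\mu=e^{-2\pi i\eps}\bar v$. Let $\Delta\in\Z[z]$ be the characteristic polynomial of $\mu$ on $H_1(E^\circ_T,\Z)$. By the Cayley--Hamilton theorem, $\Delta(e^{-2\pi i\eps})\bar v=0$. As $\Delta(e^{-2\pi i\eps})$ is a non-zero element of $\K$, we conclude that $\bar v=0$.
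\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus0}]
Let $\ell$ be the continuation of $\ell_\infty$ from the start of $\lambda$. For $s$ near the start, let $\delta_s$ be the segment from $w=0$ to $w=M\ell_\infty(s)$ in $E_{T(s)}$. Since $\lambda$ avoids $\Sigma$, the point $(x(s),y(s))$ stays in $E^\circ_{T(s)}$. By local triviality, we can drag $\delta_s$ along all of $\lambda$ as a path from $O$ to this point. By continuity, $\int_{\delta_s}\omega=M\ell(s)$. So \eqref{eq:var} reads
\begin{equation}\label{eq:dV}
\D\int_{\delta_s}\Xi=\bigg(\int_\infty^s\omega_2\bigg)\omega_1+M\ell\,T^{\eps-1}\D T.
\end{equation}

At the start of $\lambda$, we have $\int_{\delta_s}\Xi\to0$. Near the end, $\delta_s$ is homotopic to a loop $\delta$ at $O$, followed by the short segment from $w=0$ to $w=M\ell_\infty(s)$. The segment contributes $O(|T|^{\RE\eps})+I\int_0^{p(s)}\omega_1$, which tends to $0$. By Lemma \ref{lm:limit}, the loop contributes an element of $\K\beta_1\beta_2$ in the limit. Integrate \eqref{eq:dV} along $\lambda$ and multiply by $\eps^2\mathsf B(\eps)/(2M)$. In view of \eqref{eq:Mellin} and \eqref{eq:beta}, this is \eqref{eq:genus0}.
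\end{proof}

\section{Multiple polylogarithms and mixed Tate periods}\label{sec:MT}

In this section $\tau$ is a CM point, and $p,q,\Sigma$ are as in Theorem \ref{thm:genus0}. We prove Theorem \ref{thm:main}(a) in \S\ref{subsec:Fuchs} and Theorem \ref{thm:main}(b) in \S\ref{subsec:motivic}. Cyclotomic cases are collected in \S\ref{subsec:cyc}.

\subsection{A Fuchsian system}\label{subsec:Fuchs}

Consider the system $\D G=\eps\Omega G$ on $\PP\smallsetminus\Sigma$, where
\begin{equation}\label{eq:Omega}
\Omega:=\begin{pmatrix}0&0&0\\\alpha_2&-\D\log h_2&0\\-\alpha_2&-(1+m_1)\,\D\log(1-p)&-\D\log T\end{pmatrix}=\sum_{\xi\in\Sigma\smallsetminus\{\infty\}}\mathbf R_\xi\frac{\D s}{s-\xi}.
\end{equation}
The residues $\mathbf R_\xi$ are integer matrices. Write $h_2\sim\kappa s^l$ at $s=\infty$, where $l>0$ and $\kappa\in F^\times$. The residue at infinity is $\mathbf R_\infty=\diag(0,l,-2)$. For small $|\eps|$, there is therefore a fundamental solution
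\begin{equation}\label{eq:fund}
\big(\mathbf 1+O(1/s)\big)\diag(1,s^{-l\eps},s^{2\eps}),
\end{equation}
whose first factor is holomorphic at $\infty$. Take the unit tangent vector for the coordinate $1/s$ as base point. Continuation along a loop $\lambda'$ multiplies \eqref{eq:fund} on the right by a matrix $\mathbf M(\lambda')$. We regard $\lambda$ as such a loop by attaching small arcs around $\infty$ to its ends.

\begin{lemma}[Monodromy entries]\label{lm:entries}
For some integer $j$ and all small $|\eps|$,
\begin{equation}\label{eq:FM}
\mathscr F(\eps)=\mathscr T(\eps)-\frac{e^{\pi ij\eps}}{2M}\mathsf B(\eps)X^\eps\,\mathbf M_{31}(\lambda).
\end{equation}
For every loop $\lambda'$, we have
\begin{equation}\label{eq:sub}
\mathbf M_{21}(\lambda')\in\K\,\kappa^{-\eps}\eps\beta_2,\qquad\mathbf M_{32}(\lambda')\in\K\,\kappa^{\eps}X^{-\eps}\eps\beta_1.
\end{equation}
\end{lemma}

\begin{proof}
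Note that $\alpha_1-\D\log h_1=-(1+m_1)\,\D\log(1-p)$. Differentiation then shows that
\[
\begin{pmatrix}1\\\eps h_2^{-\eps}\int_\infty^s\omega_2\\\eps^2T^{-\eps}\int_\infty^s\Xi-\eps h_2^{-\eps}\int_\infty^s\omega_2\end{pmatrix},\qquad
\kappa^\eps\begin{pmatrix}0\\h_2^{-\eps}\\\eps T^{-\eps}\int_\infty^s\omega_1-h_2^{-\eps}\end{pmatrix},\qquad
(-X)^\eps\begin{pmatrix}0\\0\\T^{-\eps}\end{pmatrix}
\]
are solutions. By their behaviour at $s=\infty$, they are the three columns of \eqref{eq:fund}. Continuing the first two around a loop and using \eqref{eq:single}, we obtain \eqref{eq:sub}.

Next, continue the first column along $\lambda$, add its last two entries, and multiply by $T^\eps$. This gives $\eps^2\int_\infty^s\Xi$. For small $\eps$ with $\RE\eps>0$, its limit at the end of $\lambda$ is $\mathbf M_{31}(\lambda)\lim T^\eps s^{2\eps}$. The last limit is $X^\eps$ times a power of $e^{\pi i\eps}$. So \eqref{eq:genus0} gives \eqref{eq:FM}, which extends to a neighbourhood of $\eps=0$.
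\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Every loop is a product of lassos around points $\xi\in\Sigma$. The matrix of a lasso is $\Psi^{-1}e^{\pm2\pi i\eps\mathbf R_\xi}\Psi$, where $\Psi$ is the regularized transport between the tangential base points at $\infty$ and $\xi$. The coefficient of $\eps^n$ in $\Psi^{\pm1}$ consists of integer combinations of regularized iterated integrals of length $n$ on $\PP\smallsetminus\Sigma$. As $\Sigma\subset\PP(\overline\Q)$, these lie in $\mathfrak P_n$ \cite[\S2]{Goncharov}. Hence the coefficient of $\eps^n$ in $\mathbf M_{31}(\lambda)$ vanishes for $n=0$, and lies in $\pi i\,\mathfrak P_{n-1}$ for $n\ge1$.

The coefficient of $\eps^n$ in $e^{\pi ij\eps}\mathsf B(\eps)X^\eps$ lies in $\mathfrak P_n$. By \eqref{eq:FM}, $\mathscr T$ is regular at $\eps=0$, so $\mathscr T\in\Q[[\pi i\eps]]$. Comparing coefficients in \eqref{eq:FM} completes the proof.
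\end{proof}

\subsection{Field of definition and ramification}\label{subsec:motivic}

The points of $\Sigma$ may generate a large field, and their differences may involve many primes. We now show that neither affects the result. We use the following facts from Deligne--Goncharov \cite[\S\S1, 2, 4, 5]{DG} and Deligne \cite[\S\S8, 15]{Deligne89}. Here $K\subset\C$ is a number field.

\begin{enumerate}
\item[(M1)] Mixed Tate motives over $K$ are the graded representations of a graded pro-unipotent group $U_K$ over $\Q$. Its Lie algebra is free, and the additive functions of degree $n$ on $U_K$ form the space $K_{2n-1}(K)\otimes\Q$. In degree $1$ this is $K^\times\otimes\Q$.
\item[(M2)] There is a point $u\in U_K(\C)$ such that the Betti structure of each motive is obtained from its canonical rational structure by applying first the grading automorphism $[2\pi i]$ and then $u$. The value at $u$ of the class of $z\in K^\times$ is $\pm\log z$ modulo $2\pi i\Q$. In particular, this value determines the class.
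\item[(M3)] Let $\Sigma\subset\PP(K)$ be finite. The unipotent fundamental group $\Pi$ of $\PP\smallsetminus\Sigma$, at a $K$-rational tangent vector at $\xi_0\in\Sigma$, is motivic. Its Lie algebra is generated by symbols $e_\xi$ $(\xi\in\Sigma)$, subject only to $\sum e_\xi=0$. The group $U_K$ fixes $e_{\xi_0}$ and sends each $e_\xi$ to a conjugate of itself. Its action commutes with the homomorphisms induced by rational functions over $K$. For $\Sigma=\{0,1,\infty\}$ and a unit tangent vector, the degree-one elements of the Lie algebra of $U_K$ act trivially.
\end{enumerate}

If $K/F$ is Galois, then $\operatorname{Gal}(K/F)$ acts on $U_K$ by transport of structure, and $U_F$ is the largest quotient on which this action is trivial. To see this, choose a Galois-stable space of free generators, and use that $K_{2n-1}(F)\otimes\Q$ is the invariant part of $K_{2n-1}(K)\otimes\Q$.

Let $U_{F,X}$ be the quotient of $U_F$ that kills the degree-one elements of the Lie algebra orthogonal to $X$. By definition, $\mathfrak M_n(F,X)$ is the $\Q$-span of the numbers $(2\pi i)^{n-j}f(u)$, where $0\le j\le n$ and $f$ is a regular function of degree $j$ on $U_{F,X}$.

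Fix a Galois extension $K/F$ with $\Sigma\subset\PP(K)$. Let $\varrho$ be the representation $e_\xi\mapsto\eps\mathbf R_\xi$ of $\Pi$. More generally, let $\varrho_c$ be the representation attached in the same way to $\Omega+c\,\alpha_3\mathbf E_{31}$, where $\mathbf E_{31}$ is a matrix unit and $c$ is a power series in $\eps$. The next lemma says that $U_K$ can move $\varrho$ only inside this one-parameter family, up to conjugation. Its first step is the rigidity behind Ihara's beta series \cite{Ihara}.

\begin{lemma}[Galois action]\label{lm:Galois}
There are power series $\chi_1,\chi_2,\chi_3=1+O(\eps)$ and $c=O(\eps)$, whose $\eps^n$-coefficients are regular functions of degree $n$ on $U_K$, with the following properties. Put $\chi:=\chi_1\chi_2$ and $\mathbf D:=\diag(1,\chi_2,\chi)$. Then
\begin{equation}\label{eq:action}
\varrho\circ g=\mathbf D(g)\,\varrho_{c(g)}\,\mathbf D(g)^{-1}.
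\end{equation}
The $\chi_j$ are characters, $\chi_3=1+O(\eps^2)$, and
\begin{equation}\label{eq:cocycle}
c(gh)=c(h)+c(g)\chi_3(h)/\chi(h).
\end{equation}
All four series are invariant under $\operatorname{Gal}(K/F)$.
\end{lemma}

\begin{proof}
First take a lower triangular system of rank two on $\PP\smallsetminus\{0,1,\infty\}$. Suppose that its residue at the base point is diagonal and that its off-diagonal form is non-zero. By (M3), $g$ changes neither that residue nor any diagonal entry. The two remaining off-diagonal residues add up to zero. So $g$ multiplies both by the same series, and this series is a character.

This applies to three systems.
\begin{itemize}
\item The upper left $2\times2$ block of $\Omega$ is the pull-back of such a system by $q$. Call its character $\chi_2$.
\item The lower right block, after subtraction of the scalar form $-\D\log h_2$, is the pull-back of such a system by $p$. Scalars do not affect conjugation. Call its character $\chi_1$.
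\item The system $\big(\begin{smallmatrix}0&0\\\alpha_3&-\D\log T\end{smallmatrix}\big)$ is of this kind in the coordinate $s$, with a unit tangent vector. Call its character $\chi_3$. By (M3), $\chi_3=1+O(\eps^2)$.
\end{itemize}
The first two items show that $\mathbf D(g)^{-1}(\varrho\circ g)\mathbf D(g)$ sends $e_\xi$ to $\eps(\mathbf R_\xi+c_\xi\mathbf E_{31})$ for some series $c_\xi=O(\eps)$. Moreover, $\mathbf R_\xi+c_\xi\mathbf E_{31}$ is conjugate to $\mathbf R_\xi$, and $c_\infty=0$.

Let $\xi\in\Sigma\smallsetminus\{0,1,\infty\}$. Then $T$ is a unit at $\xi$, so $n_\xi:=\ord_\xi h_2=-\ord_\xi h_1$ is non-zero. Hence $p(\xi)=\infty$ or $q(\xi)=\infty$. The residues $r_1,r_2$ of $\alpha_1,\alpha_2$ at $\xi$ therefore satisfy $r_1r_2=0$. From \eqref{eq:Omega},
\[
\mathbf R_\xi=\begin{pmatrix}0&0&0\\r_2&-n_\xi&0\\-r_2&r_1+n_\xi&0\end{pmatrix},\qquad\mathbf R_\xi(\mathbf R_\xi+n_\xi)=r_1r_2\mathbf E_{31}=0.
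\]
The conjugate matrix satisfies the same equation, so
\[
0=(\mathbf R_\xi+c_\xi\mathbf E_{31})(\mathbf R_\xi+c_\xi\mathbf E_{31}+n_\xi)=n_\xi c_\xi\mathbf E_{31}.
\]
Thus $c_\xi=0$. Since $\sum e_\xi=0$, we are left with $c_0=-c_1=:c(g)$. This proves \eqref{eq:action}, in which $\mathbf D(g)$ and $c(g)$ are uniquely determined.

The difference $\varrho_{c'}-\varrho$ is $c'\mathbf E_{31}$ times the off-diagonal entry of the third system above. Hence
\[
\varrho_{c'}\circ h=\mathbf D(h)\,\varrho_{c(h)+c'\chi_3(h)/\chi(h)}\,\mathbf D(h)^{-1},
\]
and \eqref{eq:cocycle} follows.

Finally, $\sigma\in\operatorname{Gal}(K/F)$ transforms the action of $g$ on $\Pi$ by conjugation with $e_\xi\mapsto e_{\sigma\xi}$. Since $p,q\in F(s)$, this permutation preserves every $\varrho_{c'}$, and also the third system. So the four series are invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
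By (M2), every loop $\lambda'$ has the form $u([2\pi i]\lambda'_0)$ with $\lambda_0'\in\Pi(\Q)$. By \eqref{eq:action},
\[
\mathbf M(\lambda')=\mathbf D(u)\,\varrho_{c(u)}([2\pi i]\lambda_0')\,\mathbf D(u)^{-1}.
\]
In particular, $\mathbf M_{21}(\lambda')\in\chi_2(u)\Q[[\pi i\eps]]$ and $\mathbf M_{32}(\lambda')\in\chi_1(u)\Q[[\pi i\eps]]$. Each of these entries is non-zero for some loop, because $\alpha_2$ and $\D\log(1-p)$ have non-zero residues. Comparing with \eqref{eq:sub} and \eqref{eq:beta}, we find
\begin{equation}\label{eq:chi}
\chi(u)\,\mathsf B(\eps)X^\eps\in1+\pi i\eps\,\Q[[\pi i\eps]].
\end{equation}

Similarly, $\mathbf M_{31}(\lambda)=\chi(u)[A+c(u)A']$ with $A,A'\in\pi i\eps\,\Q[[\pi i\eps]]$. Here $A'=2\pi i\eps+O(\eps^2)$, since $\int_\lambda\alpha_3=2\pi i$. Substituting into \eqref{eq:FM} and using \eqref{eq:chi}, we obtain
\begin{equation}\label{eq:Fc}
\mathscr F(\eps)=A_0+\pi i\eps\,c(u)A_1,\qquad A_0,A_1\in\Q[[\pi i\eps]],\quad A_1|_{\eps=0}\neq0.
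\end{equation}

Write $\chi^{(n)}$ and $c^{(n)}$ for the coefficients of $\eps^n$ in $\chi$ and $c$. By \eqref{eq:chi} and (M2), $\chi^{(1)}$ is the class of $X^{\pm1}$. By \eqref{eq:F2}, $\mathscr F''(0)\in\Q\pi^2$. So \eqref{eq:Fc} gives $c^{(1)}(u)\in\pi i\Q$, and (M2) gives $c^{(1)}=0$.

By \eqref{eq:cocycle}, the triple $(\chi,\chi_3,c)$ defines a homomorphism from $U_K$ to a group of triangular matrices. It is Galois invariant, so it factors through $U_F$. Its degree-one part involves only the class of $X$, so it factors through $U_{F,X}$. Hence $c^{(n)}(u)\in\mathfrak M_n(F,X)$ for all $n$, and (b) follows from \eqref{eq:Fc}.
\end{proof}

\begin{remark}
Since $c^{(1)}=0$, equation \eqref{eq:cocycle} shows that $c^{(2)}$ is additive, so it is a class in $K_3(F)\otimes\Q$. By \eqref{eq:Fc}, $\frac1\pi\RE\mathscr F'''(0)$ is a rational multiple of its regulator. This holds at every CM point, including those with $N=1$. When $F$ is imaginary quadratic of discriminant $D$, Borel's theorem \cite{Borel} gives $\RE\mathscr F'''(0)\in\Q\pi\sqrt{|D|}\,L\big(2,(\frac D\cdot)\big)$. This agrees with \cite{CSZ}, where the rational factors are determined.
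\end{remark}

\subsection{Cyclotomic cases}\label{subsec:cyc}

\begin{corollary}[Cyclotomic Ramanujan--Sun series]\label{cor:cyc}
Let $\tau$ be a CM point and let $L$ be a power of $2$ or of $3$. Suppose that $F\subset\Q(e^{2\pi i/L})$ and that $X$ is a unit of $\Z[e^{2\pi i/L},\frac1L]$. Then $\mathscr F^{(n)}(0)\in\pi i\,\mathfrak Z_{n-1}(L)$ for all $n\geq1$.
\end{corollary}

\begin{proof}
The elements of $\mathfrak M_n(F,X)$ are effective periods of weight $n$ of mixed Tate motives over $\Z[e^{2\pi i/L},\frac1L]$. All such periods lie in $\mathfrak Z_n(L)$. This is a theorem of Brown \cite{Brown} for $L=1$, of Deligne \cite{Deligne10} for $L\in\{2,3,4,8\}$, and of Hirose \cite{Hirose} in general. Now apply Theorem \ref{thm:main}(b).
\end{proof}

\begin{remark}
In the numbering of \cite{CG,CSZ}, the corollary applies with $L=4$ to the four WZ cases 12, 33, 35 and 36. It applies with $L=8$ to Entries 2 and 34, where $X=-2^{-15}$ and $X=-2^{-9}$ respectively, and $F=\Q(\sqrt{-2})$. Entry 2 gives \eqref{eq:eg2}. For any other entry, a cyclotomic evaluation to all orders would follow from an inclusion $\mathfrak M_n(F,X)\subset\mathfrak Z_n(L)$, which we do not prove.
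\end{remark}

\section{Upside-down series and generic arguments}\label{sec:var}

When $|4t(1-t)|>1$, the series \eqref{eq:gen} diverges, while its upside-down companion
\[
\mathscr U(\eps):=\sum_{k=1}^\infty\frac{a(k+\eps)-b}{(k+\eps)^3\mathsf A(k+\eps)X^{k+\eps}}
\]
converges. For $N\geq2$, the value $\mathscr U(0)$ is studied in \cite{GR} and \cite[Theorem 4.3]{Zhou}.

\begin{theorem}[Upside-down series of all orders]\label{thm:upside}
Let $\nu\in\{-\frac12,-\frac13,-\frac14,-\frac16\}$, and let $\tau$ be a CM point with $|4t(1-t)|>1$. Then for every $n\ge0$,
\[
\mathscr U^{(n)}(0)\in i\,\mathfrak P_{n+2}\cap i\,\mathfrak M_{n+2}(F,X).
\]
\end{theorem}

\begin{remark}
As in Corollary \ref{cor:cyc}, it follows that Entries 38--44 of \cite{CG} are cyclotomic to all orders, of levels $3,2,2,3,4,1,2$ respectively. For Entry 37, the cases $n=0,1$ give
\[
\sum_{k=1}^\infty\frac{(-144)^k\big[4(5k-1)\big(\mathsf H^{(1)}_{4k-1}-\mathsf H^{(1)}_{k-1}\big)-5\big]}{k^3\binom{2k}k^2\binom{4k}{2k}}\in\sqrt{-3}\;\mathfrak M_3\big(\Q(\sqrt{-3}),144\big).
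\]
Sun left this sum unevaluated in the remark after \cite[Conjecture 28]{Sun}.
\end{remark}

\subsection{Bilateral sums}

We reduce Theorem \ref{thm:upside} to Theorem \ref{thm:main} by Guillera's bilateral method \cite{GuilleraBil}.

\begin{proof}[Proof of Theorem \ref{thm:upside}]
Put $\Phi_\eps^-:=\sum_{k\ge1}\mathsf A(\eps-k)X^{\eps-k}$ and $d(\eps):=\cos(\pi\eps)[N-4\sin^2(\pi\eps)]$. Euler's reflection formula gives $\pi^3x^3\mathsf A(x)\mathsf A(-x)=N\sin^3(\pi x)/d(x)$. Hence
\begin{equation}\label{eq:Phiminus}
\mathscr D\Phi_\eps^-=\frac{N\sin^3(\pi\eps)}{\pi^2d(\eps)}\,\mathscr U(-\eps)=O(\eps^3).
\end{equation}
For $|\eps|<\frac1{12}$ and $|\arg(-X)|<\pi$, we have the Barnes integral
\[
\Phi_\eps=\frac{X^\eps}{2\pi i}\int_{-\frac1{12}-i\infty}^{-\frac1{12}+i\infty}\mathsf A(\eps+z)\frac{-\pi}{\sin(\pi z)}(-X)^z\,\D z.
\]
Close the contour to the left. The poles at the negative integers contribute $-\Phi_\eps^-$. The other poles have $\eps+z\equiv\frac12,\nu,-\nu\pmod1$; they are simple unless $\nu=-\frac12$, when they are triple. Their residues depend on $\eps$ only through $X^\eps(-X)^{-\eps}=e^{\pm\pi i\eps}$ and the factor $1/\sin(\pi z)$ or its derivatives. It follows that
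\[
\mathscr F(\eps)+\mathscr D\Phi_\eps^-=\frac{e^{\pm\pi i\eps}}{d(\eps)}\big(A_-e^{-2\pi i\eps}+A_0+A_+e^{2\pi i\eps}\big)
\]
with constants $A_-,A_0,A_+$. By continuity, this also holds for $X>0$.

By \eqref{eq:F2} and \eqref{eq:Phiminus}, the coefficient of $\eps^j$ on the left lies in $\Q(\pi i)^j$ for $j\le2$. These three conditions force $A_-,A_0,A_+\in\Q$. By Theorem \ref{thm:main}, the coefficient of $\eps^{n+3}$ in $\mathscr D\Phi^-_\eps$ therefore lies in $\pi i\,\mathfrak P_{n+2}\cap\pi i\,\mathfrak M_{n+2}(F,X)$. The factor multiplying $\mathscr U(-\eps)$ in \eqref{eq:Phiminus} is $\pi\eps^3$ times a unit of $\Q[[\pi i\eps]]$. Dividing by it finishes the proof.
\end{proof}

\subsection{The role of complex multiplication}

The evaluations in \cite[Theorem 3.1]{Zhou} descend from \eqref{eq:Phi2}, which holds identically in $t$. No such identity exists at higher orders, so Theorem \ref{thm:main} is a property of special points.

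\begin{proposition}[No closed form for generic $t$]\label{prop:generic}
Let $\mathcal R$ be the $\C$-algebra generated by $P_\nu(1-2t)$, $P_\nu(2t-1)$, their derivatives, the algebraic functions of $t$, and the iterated integrals of algebraic differentials. Then $\Phi^{(n)}:=\partial_\eps^n\Phi_\eps|_{\eps=0}$ lies in $\mathcal R$ if and only if $n\le2$.
\end{proposition}

\begin{proof}
By \eqref{eq:Phi2}, the functions $\Phi^{(0)},\Phi^{(1)},\Phi^{(2)}$ span $W_\C:=\C P^2+\C\tau P^2+\C\tau^2P^2\subset\mathcal R$. Suppose that $\Phi^{(n)}\in\mathcal R$ for some $n\geq3$. The algebra $\mathcal R$ is stable under analytic continuation, and a turn around $t=0$ multiplies $\Phi_\eps$ by $e^{2\pi i\eps}$. Taking $n-3$ successive differences gives $\Phi^{(3)}\in\mathcal R$.

Remove from the $t$-plane all singularities of the functions in such an expression for $\Phi^{(3)}$, and let $\mathcal G$ be the fundamental group of what remains. A normal subgroup of finite index fixes the algebraic functions involved and acts unipotently on the iterated integrals. Some term $\mathcal G'$ of its lower central series fixes all of them.

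The Legendre monodromy contains two non-commuting unipotent elements, so it is Zariski dense in $\mathrm{SL}_2$. The same is then true of the image of $\mathcal G'$. Hence the $\mathcal G'$-module generated by $\Phi^{(3)}$ and $W_\C$ is semisimple, being a subquotient of a sum of tensor powers of the standard representation.

On the other hand, with $\vartheta=X\frac{\D}{\D X}$,
\[
\big[\vartheta^3-4CX(\vartheta+\tfrac12)(\vartheta-\nu)(\vartheta+1+\nu)\big]\Phi^{(3)}=6,
\]
and $W_\C$ is the kernel of this operator. So $\mathcal G$ preserves the affine space $\Phi^{(3)}+W_\C$. By semisimplicity, this space contains a $\mathcal G'$-invariant function. That function is unique, as $W_\C$ has no non-zero invariants. Since $\mathcal G'$ is normal in $\mathcal G$, the function is single-valued. But every element of $\Phi^{(3)}+W_\C$ has leading term $\log^3t$ at $t=0$, a contradiction.
\end{proof}

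\begin{remark}
Proposition \ref{prop:generic} concerns identities in $t$. It does not exclude a polylogarithmic evaluation at an individual algebraic $t$ without complex multiplication. That is a question of transcendence, which we leave open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Au} K.~C. Au. Answer to a question of Z.-W. Sun. \url{https://mathoverflow.net/questions/436205/}.

\bibitem{BV} S.~Bloch and M.~Vlasenko. Gamma functions, monodromy and Frobenius constants. \emph{Commun. Number Theory Phys.}, 15(1):91--147, 2021.

\bibitem{Borel} A.~Borel. Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:613--636, 1977.

\bibitem{Brown} F.~Brown. Mixed Tate motives over $\mathbb Z$. \emph{Ann. of Math. (2)}, 175:949--976, 2012.

\bibitem{CG} H.~Cohen and J.~Guillera. Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations. \url{arXiv:2101.12592}, 2021.

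\bibitem{CSZ} H.~Cohen, Z.-W. Sun, and Y.~Zhou. Frobenius deformations of Ramanujan's $\frac1\pi$-series. \url{arXiv:2612.48920}, 2026.

\bibitem{Deligne89} P.~Deligne. Le groupe fondamental de la droite projective moins trois points. In \emph{Galois Groups over $\mathbb Q$}, pages 79--297. Springer, New York, 1989.

\bibitem{Deligne10} P.~Deligne. Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 112:101--141, 2010.

\bibitem{DG} P.~Deligne and A.~B. Goncharov. Groupes fondamentaux motiviques de Tate mixte. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 38:1--56, 2005.

\bibitem{Goncharov} A.~B. Goncharov. Multiple polylogarithms and mixed Tate motives. \url{arXiv:math/0103059}, 2001.

\bibitem{GradRyz} I.~S. Gradshteyn and I.~M. Ryzhik. \emph{Table of Integrals, Series, and Products}. Academic Press, 7th edition, 2007.

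\bibitem{Guillera} J.~Guillera. Hypergeometric identities for 10 extended Ramanujan-type series. \emph{Ramanujan J.}, 15(2):219--234, 2008.

\bibitem{GuilleraBil} J.~Guillera. Bilateral Ramanujan-like series for $1/\pi^k$ and their congruences. \url{arXiv:1908.05123}, 2019.

\bibitem{GR} J.~Guillera and M.~Rogers. Ramanujan series upside-down. \emph{J. Aust. Math. Soc.}, 97(1):78--106, 2014.

\bibitem{Harris} B.~Harris. Harmonic volumes. \emph{Acta Math.}, 150:91--123, 1983.

\bibitem{Hirose} M.~Hirose. Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$. \url{arXiv:2408.15975}, 2024.

\bibitem{Ihara} Y.~Ihara. Profinite braid groups, Galois representations and complex multiplications. \emph{Ann. of Math. (2)}, 123:43--106, 1986.

\bibitem{KRS} A.~Kupers, D.~Rudenko, and I.~Sierra. Mixed Tate motives over number fields. \url{arXiv:2608.26392}, 2026.

\bibitem{Manin} Yu.~I. Manin. Rational points on algebraic curves over function fields. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 27:1395--1440, 1963.

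\bibitem{SI} T.~Shioda and H.~Inose. On singular K3 surfaces. In \emph{Complex Analysis and Algebraic Geometry}, pages 119--136. Iwanami Shoten, Tokyo, 1977.

\bibitem{Sun} Z.-W. Sun. Series with summands involving harmonic numbers. In \emph{Combinatorial and Additive Number Theory VI}, volume 464 of \emph{Springer Proc. Math. Stat.}, pages 413--460. Springer, Cham, 2025.

\bibitem{AGF} Y.~Zhou. Kontsevich--Zagier integrals for automorphic Green's functions. I. \emph{Ramanujan J.}, 38(2):227--329, 2015.

\bibitem{Zhou} Y.~Zhou. Notes on certain binomial harmonic sums of Sun's type. \emph{Ramanujan J.}, 69:83, 2026. \url{arXiv:2503.05599}.

\end{thebibliography}
\end{document}
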